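\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ee}{\varepsilon}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Green}{\mathcal{G}}
\newcommand{\Heat}{\mathcal{H}}
\newcommand{\Semi}{\mathcal{S}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Singular boundary data for fractional parabolic problems\\ without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, G\'omez-Castro and V\'azquez solved fractional heat equations with integrable singular boundary data under four hypotheses on the operator. We show that both of their boundary regularity hypotheses can be removed. Two-sided Green function bounds and positivity of the semigroup give well-posedness for every finite measure on the space-time cylinder, including its lateral boundary. Conversely, every non-negative supersolution comes from a unique measure. For submarkovian semigroups the boundary datum is attained in $L^1$ and, in the sense of Lebesgue points, almost everywhere.

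Examples show that positivity cannot be dropped, and that the pointwise normal derivative of the Green function may fail to exist under the other three hypotheses. We also obtain sharp on-diagonal heat kernel bounds and a two-sided Weyl-type law.
\end{abstract}

\tableofcontents

\section{Introduction}

For a fractional operator in a bounded domain, lateral data are prescribed through the quotient of the solution by a reference function $u^\star$, which usually blows up at the boundary. The elliptic theory for a general class of operators is in \cite{AGV}, and the parabolic one is in \cite{CGV}. Both assume that the Green operator is regular up to the boundary. We ask whether this is needed, which data are admissible, and in what sense they are attained.

\subsection{The evolution problem}

Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Let $0<s\le1$, $n>2s$ and $\gamma>0$. We study
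\begin{equation}\label{eq:problem}
u_t+\Ls u=f\ \text{ in }(0,T)\times\Omega,\qquad u(0,\cdot)=u_0,\qquad \lim_{x\to\zeta}\frac{u(t,x)}{u^\star(x)}=h(t,\zeta)\ \text{ for }\zeta\in\partial\Omega,
\end{equation}
with zero exterior data where relevant. As in \cite{CGV}, the operator is given through its inverse $\Green[f]=\int_\Omega\G(\cdot,y)f(y)\diff y$, which is symmetric and positive definite on $L^2(\Omega)$. We write $\Semi(t)=e^{-t\Ls}$, denote the eigenvalues by $\lambda_j$, and let $\varphi_1>0$ be the normalised first eigenfunction.

Theorem 1.1 of \cite{CGV} gives a unique weak-dual solution in $L^1(0,T;L^1(\Omega,\delta^\gamma))$ when $u_0\in L^1(\Omega,\delta^\gamma)$, $f\in L^1(0,T;L^1(\Omega,\delta^\gamma))$ and $h\in L^1((0,T)\times\partial\Omega)$. We call these \emph{integrable data}. Its hypotheses are
\begin{gather}
\G(x,y)\asymp|x-y|^{2s-n}\Big(\frac{\delta(x)\delta(y)}{|x-y|^2}\wedge1\Big)^\gamma,\tag{H$_1$}\label{H1}\\
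\Green:\delta^\gamma L^\infty(\Omega)\to\delta^\gamma C(\overline\Omega)\text{ is continuous},\tag{H$_2$}\label{H2}\\
0\le u_0\le1\implies0\le\Semi(t)[u_0]\le1,\tag{H$_3$}\label{H3}\\
\lim_{x\to\zeta}\G(x,y)/\delta(x)^\gamma\text{ exists for all }\zeta\in\partial\Omega,\ y\in\Omega.\tag{H$_4$}\label{H4}
\end{gather}

\subsection{Assumptions and main results}

We keep \eqref{H1}, and replace the other three hypotheses by the following part of \eqref{H3}:
\begin{equation}\tag{P}\label{P}
u_0\ge0\implies\Semi(t)[u_0]\ge0 .
\end{equation}
We recall in Section \ref{sec:ell} that $\varphi_1\asymp\delta^\gamma$. Throughout,
\[
X=\overline\Omega,\qquad \diff m=\varphi_1^2\diff x,\qquad N=n+2\gamma,\qquad Z=[0,T)\times X,\qquad\Sigma=[0,T)\times\partial\Omega .
\]
Balls $B(x,r)$ are taken in $X$. We say that $w$ has the \emph{Lebesgue value} $w^\sharp(x)$ at $x\in X$ if $\fint_{B(x,r)}|w-w^\sharp(x)|\diff m\to0$ as $r\to0$. For $\zeta\in\partial\Omega$ we set
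\[
a(\zeta)=\limsup_{r\to0}\fint_{B(\zeta,r)}\frac{\varphi_1}{\delta^\gamma}\diff m\asymp1,\qquad \D_\gamma\psi(\zeta)=a(\zeta)\,(\psi/\varphi_1)^\sharp(\zeta).
\]
Under \eqref{H2} we have $\varphi_1\in\delta^\gamma C(X)$, so $\D_\gamma\psi$ is the usual limit of $\psi/\delta^\gamma$ whenever that limit exists. The function $u^\star$ is defined, as in \cite{CGV}, by $\int_\Omega u^\star\psi=\int_{\partial\Omega}\D_\gamma\Green[\psi]$ for all $\psi\in\delta^\gamma L^\infty(\Omega)$.

We combine the three data into one measure on $Z$,
\begin{equation}\label{eq:data}
\mu=\delta_0\otimes u_0\varphi_1\diff x+f\varphi_1\diff t\diff x+ah\diff t\diff\zeta ,
\end{equation}
where $\delta_0$ is a Dirac mass. More generally, let $\mu$ be any finite signed measure on $Z$. We call $u\in L^1(0,T;L^1(\Omega,\delta^\gamma))$ a \emph{weak-dual solution} if, for all $\phi\in\delta^\gamma L^\infty((0,T)\times\Omega)$,
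\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\Omega u(t,x)\phi(T-t,x)\diff x\diff t=\int_Z\Big(\frac{\Psi(T-\sigma)}{\varphi_1}\Big)^{\!\sharp}(y)\diff\mu(\sigma,y),\qquad\Psi(t)=\int_0^t\Semi(t-\tau)[\phi(\tau)]\diff\tau .
\end{equation}
Under \eqref{H1}--\eqref{H4}, and for the data \eqref{eq:data}, this is exactly the formulation of \cite{CGV}. The main difficulty is to show that the right-hand side still makes sense without \eqref{H2} and \eqref{H4}.

\begin{theorem}\label{thm:main}
Assume \eqref{H1} and \eqref{P}.
\begin{enumerate}[\rm(i)]
\item The Lebesgue values in \eqref{eq:weak} exist at every point of $Z$. For every finite signed measure $\mu$ on $Z$ there is a unique weak-dual solution $u=\Heat[\mu]$, given by \eqref{eq:formula}. It is non-negative if $\mu\ge0$, and
\[
\sup_{0<t\le T}\int_\Omega|u(t)|\varphi_1\diff x\le\|\mu\|,\qquad\|u/\varphi_1\|_{L^{q,\infty}(\diff t\diff m)}\le C\|\mu\|,\qquad q=1+\frac{2s}{N}.
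\]
The space $L^{q,\infty}$ cannot be replaced by $L^q$. For integrable data, $u\in C([0,T];L^1(\Omega,\delta^\gamma))$ and $u(0)=u_0$.
\item Let $u\ge0$ be measurable and finite a.e.\ in $(0,T)\times\Omega$. Then $u(t)\ge\Semi(t-\tau)[u(\tau)]$ for a.e.\ pair $\tau<t$ if and only if $u$ is given by \eqref{eq:formula} for a Radon measure $\mu\ge0$ on $Z$. This measure is unique.
\end{enumerate}
\end{theorem}

Part (ii) shows that the class of non-negative data cannot be enlarged. Next we turn to the lateral condition, which the main theorem of \cite{CGV} imposes only through duality. Let $A_\ee=\{\ee<\delta<2\ee\}$, and let $\hat x$ be the point of $\partial\Omega$ nearest to $x$.

\begin{theorem}\label{thm:boundary}
Hypotheses \eqref{H1} and \eqref{H3} force $\gamma\ge2s-1$, and hence $2\gamma>2s-1$.

Assume only \eqref{H1}, \eqref{P} and $2\gamma>2s-1$, and let $u=\Heat[\mu]$ with $\mu$ finite. Then $u^\star\asymp\delta^{2s-\gamma-1}$, and the following hold.
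\begin{enumerate}[\rm(i)]
\item If the data are integrable, $f\in\delta^\gamma L^\infty$ and $h\in C([0,T]\times\partial\Omega)$, then $u(t,x)/u^\star(x)\to h(t_0,\zeta_0)$ as $(t,x)\to(t_0,\zeta_0)\in(0,T]\times\partial\Omega$.
\item For every $h\in L^1(\Sigma)$, the upper and lower limits as $\ee\to0$ of
\[
I_\ee=\frac1\ee\int_0^T\!\!\int_{A_\ee}\Big|\frac{u(t,x)}{u^\star(x)}-h(t,\hat x)\Big|\diff x\diff t
\]
are both comparable to $|\mu-ah\diff t\diff\zeta|(\Sigma)$. Thus $I_\ee\to0$ if and only if $h$ is the lateral datum of $u$.
\item Let $ah\diff t\diff\zeta$ be the absolutely continuous part of $\mu|_\Sigma$. For a.e.\ $(t_0,\zeta_0)\in\Sigma$,
\[
\lim_{r\to0}\fint_{t_0-r^{2s}}^{t_0+r^{2s}}\fint_{B(\zeta_0,r)}\Big|\frac u{u^\star}-h(t_0,\zeta_0)\Big|\diff m\diff t=0 .
\]
\end{enumerate}
\end{theorem}

The first assertion explains why no example with $2s-\gamma-1>0$ was known in \cite{CGV}: under \eqref{H3} there is none. Our last result concerns the role of the hypotheses.

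\begin{theorem}\label{thm:examples}
Let $0<s<1$ and $\gamma=s$. In every domain $\Omega$ as above there exist:
\begin{enumerate}[\rm(i)]
\item an operator satisfying \eqref{H1}, \eqref{H2} and \eqref{H3} for which the limit in \eqref{H4} exists for no pair $(\zeta,y)$;
\item an operator satisfying \eqref{H1} and \eqref{H3}, but neither \eqref{H2} nor \eqref{H4};
\item an operator satisfying \eqref{H1}, \eqref{H2} and \eqref{H4}, and a datum $u_0\in L^1(\Omega,\delta^\gamma)$, such that $\Semi(\cdot)[u_0]\notin L^1(0,T;L^1(\Omega,\delta^\gamma))$.
\end{enumerate}
\end{theorem}

Part (i) disproves the expectation in \cite[Section 12]{CGV} that \eqref{H4} follows from the other hypotheses. By (ii), Theorem \ref{thm:main} cannot be obtained by verifying the hypotheses of \cite{CGV}. By (iii), \eqref{P} cannot be omitted.

\subsection{Earlier work and plan of the paper}

The sequel \cite{CGV2} treats fractional time derivatives. It proves pointwise attainment of continuous boundary data under \eqref{H1}--\eqref{H4} and three further hypotheses on the heat kernel. Representation of non-negative solutions by measures is known for particular operators: see Hui and Chou \cite{HC} for the Laplacian, and Armstrong, Bogdan and Rutkowski \cite{ABR} for the restricted fractional Laplacian. The latter paper uses the boundary Harnack principle, and allows Lipschitz sets and exterior data, which we do not treat. Boundary conditions averaged over strips appear in the elliptic theory of \cite{AD,AGV}. Hansen \cite{Ha} derives H\"older continuity of harmonic functions from Green function bounds together with a condition on the jumps. We have no such condition, and our kernels can be discontinuous.

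We borrow several tools. The ground state transform is used as in Davies and Simon \cite{DS}. Obtaining smoothing by splitting the Green kernel goes back to Bonforte and V\'azquez \cite{BV}. Decomposing entrance laws into extreme ones is the Martin--Dynkin method \cite{Dy}, and proving uniqueness of a kernel function by domination is an idea of Hunt and Wheeden \cite{HW}. Summing maximal functions of different eccentricities is as in Stein and Weiss \cite{SW}.

Sections \ref{sec:ell} and \ref{sec:semi} derive a pointwise bound for the time tail of the semigroup. In Section \ref{sec:kernel} this bound replaces the boundary Harnack principle in the construction of a heat kernel on $X\times X$. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:boundary} and \ref{sec:examples}.

\section{Elliptic preliminaries}\label{sec:ell}

Here we assume only \eqref{H1}. Let $R_0=\operatorname{diam}\Omega$ and, for $x,y\in X$ and $r>0$,
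\[
V(x,r)=r^n(\delta(x)+r)^{2\gamma},\qquad\kappa(x,r)=\frac{r^{2s}}{V(x,r)},\qquad k(x,y)=\kappa(x,|x-y|).
\]
Then \eqref{H1} says that $\G(x,y)\asymp\delta(x)^\gamma\delta(y)^\gamma k(x,y)$. We have $k(x,y)\asymp k(y,x)\ge c$, and $\kappa(x,r)\asymp\kappa(y,r)$ when $|x-y|\le Cr$. Moreover,
\begin{equation}\label{eq:scale}
\Lambda^{2s-N}\le\frac{\kappa(x,\Lambda r)}{\kappa(x,r)}\le\Lambda^{2s-n}\quad(\Lambda\ge1),\qquad\int_{B(x,r)}\delta^{2\gamma}\diff y\asymp V(x,r)\quad(r\le3R_0).
\end{equation}
Summing over dyadic annuli gives
\begin{equation}\label{eq:Lp}
\sup_{x\in X}\int_\Omega k(x,y)^\beta\delta(y)^{2\gamma}\diff y<\infty\qquad\text{for }1\le\beta<\frac N{N-2s}.
\end{equation}
The operator $\Green$ is compact and has a positive kernel, so $\lambda_1$ is simple and $\varphi_1>0$. By \eqref{eq:Lp} and Young's inequality, finitely many iterations of $\varphi_1=\lambda_1\Green[\varphi_1]$ show that $\varphi_1/\delta^\gamma$ is bounded. It is bounded below because $k\ge c$. This is the known estimate $\varphi_1\asymp\delta^\gamma$ of \cite{BFV}. In particular $m(B(x,r))\asymp V(x,r)$ for $r\le3R_0$.

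\begin{lemma}
For $x,y\in X$,
\begin{align}
\fint_{B(x,r)}k(z,y)\diff m(z)&\asymp\kappa(x,r+|x-y|),&&0<r\le R_0,\label{eq:average}\\
\int_{B(x,r)}k(x,z)k(z,y)\diff m(z)&\le Cr^{2s}k(x,y),&&r>0.\label{eq:3G}
\end{align}
\end{lemma}
\begin{proof}
If $|x-y|>2r$, the integrand in \eqref{eq:average} is comparable to $k(x,y)$. Otherwise it is at least $c\kappa(x,r)$, while dyadic annuli give $\int_{B(y,3r)}k(z,y)\diff m(z)\le Cr^{2s}$. This proves \eqref{eq:average}. For \eqref{eq:3G} we may assume $r\le R_0$. By \eqref{eq:average}, the annulus $\rho/2\le|z-x|<\rho$ contributes at most $C\rho^{2s}k(x,y)$. We sum over $\rho=2^{-j}r$.
\end{proof}

\section{Semigroup theory}\label{sec:semi}

In Sections \ref{sec:semi}--\ref{sec:boundary} we assume \eqref{H1} and \eqref{P}, and the symbols $L^p$, $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to the probability measure $m$. Put
\[
P_tw=\varphi_1^{-1}\Semi(t)[\varphi_1w],\qquad Kw=\varphi_1^{-1}\Green[\varphi_1w]=\int_0^\infty P_tw\diff t .
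\]
The operators $P_t$ are symmetric, preserve positivity, and satisfy $P_t1=e^{-\lambda_1t}$. Hence they are contractions on $L^\infty$ and form a strongly continuous semigroup on $L^1$, with $\|P_tw\|_1=e^{-\lambda_1t}\|w\|_1$ for $w\ge0$. The kernel of $K$ with respect to $m$ is comparable to $k$.

\begin{lemma}\label{lem:tail}
If $w\ge0$ and $\|w\|_1\le1$, then for all $t>0$
\begin{gather}
P_tKw=\int_t^\infty P_\tau w\diff\tau\le C\kappa(\cdot,t^{1/2s})\quad\text{a.e.},\label{eq:tail}\\
\|P_tw\|_2^2\le C\int_X\frac{w}{V(\cdot,t^{1/2s})}\diff m\le Ct^{-N/2s}.\label{eq:ultra}
\end{gather}
Consequently $P_t:L^1\to L^\infty$ is compact.
\end{lemma}
\begin{proof}
Let $\bar w=t^{-1}\int_0^tP_\tau w\diff\tau$. Then $\|\bar w\|_1\le1$ and $\bar w\le Kw/t$. Since $P_\tau Kw$ decreases in $\tau$, we also have $P_tKw\le K\bar w$. We split the integral defining $K\bar w(x)$ at distance $r=(\eta t)^{1/2s}$ from $x$, and use \eqref{eq:3G}:
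\[
K\bar w(x)\le C\kappa(x,r)+\frac Ct\int_{B(x,r)}k(x,z)Kw(z)\diff m(z)\le C\kappa(x,r)+C_1\eta\,Kw(x).
\]
Fix $\eta$ so that $C_1\eta=\theta:=2^{-1-N/2s}$. Replacing $w$ by $P_tw$, we get
\[
P_{2t}Kw\le\theta P_tKw+C\kappa(\cdot,t^{1/2s}).
\]
Iterating and using \eqref{eq:scale},
\[
P_tKw\le\theta^jKw+C\sum_{i<j}\theta^i2^{iN/2s}\kappa(\cdot,t^{1/2s}).
\]
Since $Kw$ is finite a.e., \eqref{eq:tail} follows as $j\to\infty$.

If also $w\in L^2$, then $\langle P_\tau w,w\rangle$ decreases in $\tau$. Thus $t\|P_tw\|_2^2\le\langle P_tKw,w\rangle$, and \eqref{eq:ultra} follows from \eqref{eq:tail} and density. Finally, we factor $P_t=P_{t/3}^3$ through $L^1\to L^2\to L^2\to L^\infty$. The middle factor is compact, and the last is bounded by duality.
\end{proof}

\section{The heat kernel up to the boundary}\label{sec:kernel}

\begin{theorem}\label{thm:kernel}
There is a Borel function $p_t(x,y)=p_t(y,x)$ on $(0,\infty)\times X\times X$, smooth in $t$, with the following properties for all $x,y\in X$.
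\begin{enumerate}[\rm(a)]
\item For every $w\in L^1$, the Lebesgue value $(P_tw)^\sharp(x)$ exists and equals $\langle p_t(x,\cdot),w\rangle$.
\item $P_\tau p_t(x,\cdot)=p_{t+\tau}(x,\cdot)$, $\|p_t(x,\cdot)\|_1=e^{-\lambda_1t}$, and $p_t(x,\cdot)m\rightharpoonup\delta_x$ as $t\to0$.
\item $|\partial_t^jp_t(x,y)|\le C_jt^{-j-N/2s}$ for $j\ge0$, and $\inf_{X\times X}p_t>0$ for every $t>0$.
\item $g(x,y):=\int_0^\infty p_t(x,y)\diff t\asymp k(x,y)$.
\item $p_t(x,x)\asymp1/V(x,t^{1/2s})$ for $t\le1$. Moreover, $\lambda_j\asymp j^{2s/n}$.
\end{enumerate}
\end{theorem}

The kernel of $\Semi(t)$ is $\varphi_1(x)\varphi_1(y)p_t(x,y)$. In \cite{CGV} the lower bound in (c) is proved for large times, and the eigenvalue bound is one-sided.

Let $\Ent$ be the set of \emph{entrance laws}, that is, of families $v=(v_t)_{t>0}$ in $L^1$ with
\[
v_t\ge0,\qquad P_\tau v_t=v_{t+\tau},\qquad\|v_t\|_1=e^{-\lambda_1t}.
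\]
Convergence in $\Ent$ means convergence in $L^\infty$ for each $t$, or equivalently for $t=1,\frac12,\frac13,\dots$ By Lemma \ref{lem:tail} and a diagonal argument, $\Ent$ is a compact convex subset of a Fr\'echet space. Every probability density $w$ gives an element $P_\bullet w\in\Ent$. We write
\[
U_v=\int_0^\infty v_t\diff t,\qquad e_{x,r}=\frac{\mathbf 1_{B(x,r)}}{m(B(x,r))}.
\]

\begin{lemma}\label{lem:entrance}
There are a Borel map $X\ni x\mapsto v^x\in\Ent$ and constants $\Lambda,C$ such that:
\begin{enumerate}[\rm(1)]
\item $v^x_tm\rightharpoonup\delta_x$ as $t\to0$, and $U_{v^x}\asymp k(\cdot,x)$ a.e.;
\item $e_{x,r}\le Ct^{-1}\int_0^tv^x_\tau\diff\tau$ whenever $r\le R_0$ and $t=(\Lambda r)^{2s}$;
\item $P_\bullet w_j\to v^x$ whenever $w_j$ are probability densities with $w_j\le C'e_{x,r_j}$ for some $C'$ and some $r_j\to0$;
\item for every $v\in\Ent$, the measures $v_tm$ have a weak limit $\nu_v$ as $t\to0$, and $v=\int_Xv^y\diff\nu_v(y)$.
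\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:kernel} assuming Lemma \ref{lem:entrance}]
Define $p_t(x,y)=\langle v^x_\tau,v^y_{t-\tau}\rangle$. By symmetry of the semigroup, this does not depend on $\tau\in(0,t)$.

Given $w\in L^1$, let $\ell=\langle v_t^x,w\rangle$. If $|\chi|\le1$, then (3) applies to $(2+\chi)e_{x,r}$ after normalisation, and therefore
\[
\langle(2+\chi)e_{x,r},P_tw-\ell\rangle\to0\qquad\text{as }r\to0.
\]
Taking $\chi=\sign(P_tw-\ell)$ and $\chi=0$ and subtracting, we find $(P_tw)^\sharp(x)=\ell$. In particular $p_t(x,y)=(v^y_t)^\sharp(x)$, so $p_t(\cdot,y)=v_t^y$ a.e. This proves (a) and (b).

The upper bounds in (c) follow from the spectral theorem and \eqref{eq:ultra}, since $p_t(x,y)=\langle v^x_\tau,P_{t-2\tau}v^y_\tau\rangle$ and we may differentiate in $t$ and then put $\tau=t/4$. A positivity preserving self-adjoint semigroup with a simple, strictly positive ground state is positivity improving \cite[Theorem XIII.44]{RS}. Hence $\langle v_{t/2},v'_{t/2}\rangle$ is a positive continuous function on the compact set $\Ent\times\Ent$. This gives the lower bound.

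For (d), observe that
\[
\int_t^\infty p_\tau(x,y)\diff\tau=\langle U_{v^x},v^y_t\rangle=(P_tU_{v^x})^\sharp(y).
\]
The last expression is at most $Ck(y,x)$, because $P_tU_{v^x}\le U_{v^x}$. By (1) and lower semicontinuity of $k(\cdot,x)$, the middle one has lower limit at least $ck(y,x)$ as $t\to0$.

The upper bound for $p_{2t}(x,x)=\|v_t^x\|_2^2$ follows from \eqref{eq:ultra} with $w=e_{x,r}$ and $r\to0$. For the lower bound, let $t=(\Lambda r)^{2s}$. By (2), $\int_0^t\int_{B(x,r)}v_\tau^x\diff m\diff\tau\ge c_0t$. The inner integral is at most $1$, so it is at least $c_0/2$ for some $\tau\ge c_0t/2$. By the Cauchy--Schwarz inequality,
\[
p_{c_0t}(x,x)\ge\|v_\tau^x\|_2^2\ge c/V(x,r).
\]
This covers small times, and $p_t(x,x)\ge e^{-\lambda_1t}$ covers the remaining ones. Integrating in $x$, we obtain $H(t):=\sum_je^{-\lambda_jt}\asymp t^{-n/2s}$ for $t\le1$. The eigenvalue counting function $\mathcal N$ satisfies
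\[
\mathcal N(1/t)\le eH(t),\qquad H(t)\le\mathcal N(A/t)+e^{-A/2}H(t/2).
\]
Fixing $A$ large gives $\lambda_j\asymp j^{2s/n}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:entrance}]
We use two observations. First, if $v$ is an extreme point of $\Ent$ and $v'\in\Ent$ satisfies $v'\le Cv$, then $v'=v$. Indeed, for $C>1$, $v$ is a convex combination of $v'$ and $(Cv-v')/(C-1)\in\Ent$.

Second, for probability densities $w_j$,
\begin{equation}\label{eq:limit}
w_jm\rightharpoonup\nu\ \text{ and }\ P_\bullet w_j\to v\quad\implies\quad U_v\asymp\int_Xk(\cdot,y)\diff\nu(y),
\end{equation}
with constants independent of the sequence. Indeed, $Kw_j\to U_v$ in $L^1$ by dominated convergence in $t$. Also, $y\mapsto k(\cdot,y)$ is continuous from $X$ to $L^1$ by \eqref{eq:Lp}, so the two-sided bounds for $Kw_j$ pass to the weak limit.

\step{Step 1. Every extreme law has a pole.}
Let $v$ be extreme, and let $v_{t_j}m\rightharpoonup\nu$ for some $t_j\to0$. Take $\chi\in C(X)$ with $0\le\chi\le1$ and $\int\chi\diff\nu>0$, and put $w_j=\chi v_{t_j}/\|\chi v_{t_j}\|_1$. Then $P_tw_j\le C_\chi v_{t+t_j}$, so every limit point of $P_\bullet w_j$ equals $v$. By \eqref{eq:limit},
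\[
U_v\asymp\frac{\int k(\cdot,y)\chi(y)\diff\nu(y)}{\int\chi\diff\nu}.
\]
Shrinking the support of $\chi$ to any $x\in\supp\nu$ gives $U_v\asymp k(\cdot,x)$. This determines $x$, since $k(\cdot,x)$ blows up only at $x$. Hence $\nu=\delta_x$, independently of the sequence $t_j$. We call $x$ the pole of $v$. It equals $\lim_{t\to0}\int y\,v_t(y)\diff m(y)$, so it is a Borel function of $v$.

\step{Step 2. The pole determines the law.}
Let $v$ be extreme with pole $x$, and let $t=(\Lambda r)^{2s}$. Apply \eqref{eq:tail} to $v_\sigma$ and let $\sigma\to0$. By Step 1 and \eqref{eq:scale}, a.e.\ in $B(x,r)$ we have
\[
\int_0^tv_\tau\diff\tau=U_v-\int_t^\infty v_\tau\diff\tau\ge(c-C\Lambda^{2s-n})\,\kappa(\cdot,r).
\]
For a fixed large $\Lambda$, this is (2). If $w_j$ is as in (3) and $t_j=(\Lambda r_j)^{2s}$, it follows that
\[
P_\sigma w_j\le\frac{CC'}{t_j}\int_0^{t_j}v_{\sigma+\tau}\diff\tau\longrightarrow CC'v_\sigma .
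\]
By extremality, every limit point of $P_\bullet w_j$ equals $v$. This proves (3). In particular $v=\lim_{r\to0}P_\bullet e_{x,r}$, so at most one extreme law has pole $x$.

\step{Step 3. Every point is a pole.}
By Choquet's theorem \cite{Ph}, each point of a metrisable compact convex set is the barycentre of a Borel probability measure on the extreme points. Fix $x\in X$ and let $v$ be a limit point of $P_\bullet e_{x,r}$ as $r\to0$. Let $\nu$ be the image, under the pole map, of a measure representing $v$. By \eqref{eq:limit} and Step 1,
\[
k(\cdot,x)\asymp U_v\asymp\int_Xk(\cdot,y)\diff\nu(y).
\]
Averaging over $B(x,r)$ and using \eqref{eq:average}, we get
\[
c\le\int_X\frac{\kappa(x,r+|x-y|)}{\kappa(x,r)}\diff\nu(y)\longrightarrow\nu(\{x\})\qquad\text{as }r\to0.
\]
So $x$ is the pole of an extreme law, which we call $v^x$. The map $x\mapsto v^x$ is Borel, being the pointwise limit of the continuous maps $x\mapsto P_\bullet e_{x,r}$. Choquet's theorem now gives $v=\int v^y\diff\nu(y)$ for any $v\in\Ent$, with a probability measure $\nu$ on $X$. By (1), $v_tm\rightharpoonup\nu$.
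\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Set $p_t=0$ for $t\le0$. The solution is
\begin{equation}\label{eq:formula}
\Heat[\mu](t,x)=\varphi_1(x)\,w(t,x),\qquad w(t,x)=\int_Zp_{t-\sigma}(x,y)\diff\mu(\sigma,y).
\end{equation}

\subsection{Existence, uniqueness and estimates}

Let $\tilde\phi=\phi/\varphi_1$, which is bounded. Then $\Psi(t)/\varphi_1=\int_0^tP_{t-\tau}\tilde\phi(\tau)\diff\tau$. By Theorem \ref{thm:kernel}(a) and dominated convergence, for every $(\sigma,y)\in Z$,
\[
\Big(\frac{\Psi(T-\sigma)}{\varphi_1}\Big)^{\!\sharp}(y)=\int_\sigma^T\langle p_{t-\sigma}(y,\cdot),\tilde\phi(T-t)\rangle\diff t .
\]
This is a bounded Borel function. Integrating it against $\mu$ and using Fubini's theorem shows that \eqref{eq:formula} satisfies \eqref{eq:weak}. Uniqueness holds because $\phi$ is arbitrary. Positivity and the bound $\|w(t)\|_1\le\|\mu\|$ follow from Theorem \ref{thm:kernel}.

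The set $\{p_t(\cdot,y)>\lambda\}$ has $m$-measure at most $1/\lambda$, and it is empty for $t>C\lambda^{-2s/N}$. Hence the kernels are uniformly bounded in $L^{q,\infty}$. This space is normable, so the estimate follows by integration in $\mu$. On the other hand, $q<2$, so for $\zeta\in\partial\Omega$ and small $t$ parts (c) and (e) give
\[
\|p_t(\zeta,\cdot)\|_q^q\ge p_{2t}(\zeta,\zeta)\,\|p_t(\zeta,\cdot)\|_\infty^{q-2}\ge c/t .
\]
Thus $w\notin L^q$ when $\mu=\delta_{(0,\zeta)}$.

For integrable data, the initial datum contributes $P_t(u_0/\varphi_1)$, which is continuous in $L^1$ for $t\ge0$. The rest of $\mu$ charges no time slice, and $t\mapsto p_{t-\sigma}(\cdot,y)\in L^1$ is bounded and continuous for $t\ne\sigma$. By dominated convergence its contribution is continuous, and it vanishes at $t=0$. This proves (i).

\subsection{Representation of supersolutions}

If $\mu\ge0$, Theorem \ref{thm:kernel}(b) gives $w(t)\ge P_{t-\tau}w(\tau)$. Conversely, let $w=u/\varphi_1$ satisfy this inequality for a.e.\ pair $\tau<t$, and extend $w$ by zero to $t\le0$.

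\step{Step 1. Integrability.}
Given $T'<T$, choose $t_1\in(T',T)$ such that $w(t_1)$ is finite a.e.\ and the inequality holds with $t=t_1$ for a.e.\ $\tau$. By Theorem \ref{thm:kernel}(b),(c), $p_{t_1-\tau}\ge c>0$ uniformly for $\tau\le T'$. Hence $c\|w(\tau)\|_1\le w(t_1)$, and $w\in L^\infty(0,T';L^1)$.

\step{Step 2. Existence of the measure.}
For a.e.\ $\eta>0$, the function $F_\eta(t)=\eta^{-1}\big(w(t)-P_\eta w(t-\eta)\big)$ is non-negative. Moreover,
\[
w_\eta(t):=\int_0^tP_{t-\sigma}F_\eta(\sigma)\diff\sigma=\frac1\eta\int_0^\eta P_\tau w(t-\tau)\diff\tau .
\]
It follows that $w_\eta\to w$ in $L^1(0,T';L^1)$ as $\eta\to0$, and that
\[
\int_0^{T'}\|F_\eta(\sigma)\|_1\diff\sigma\le e^{\lambda_1T}\|w\|_{L^\infty(0,T';L^1)}.
\]
Let $\Pi_\eta$ be the image of $F_\eta\diff\sigma\diff m$ under $(\sigma,y)\mapsto(\sigma,v^y)$. Along a sequence $\eta\to0$, these measures converge vaguely to a Radon measure $\Pi$ on $[0,T)\times\Ent$.

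For $\chi\in C_c(Z)$, extended by zero to $t\ge T$, put $J(\sigma,v)=\int_0^\infty\langle v_\tau,\chi(\sigma+\tau)\rangle\diff\tau$. This function is continuous with compact support in $[0,T)\times\Ent$. Passing to the limit in $\iint\chi w_\eta\diff m\diff t=\int J\diff\Pi_\eta$ and using Lemma \ref{lem:entrance}(4), we obtain
\[
\iint\chi w\diff m\diff t=\int J\diff\Pi=\int_ZJ(\sigma,v^y)\diff\mu(\sigma,y),\qquad\mu:=\int\delta_\sigma\otimes\nu_v\diff\Pi(\sigma,v).
\]
Here $v\mapsto\nu_v$ is Borel, as a pointwise limit of continuous maps. This is \eqref{eq:formula}.

\step{Step 3. Uniqueness.}
If \eqref{eq:formula} holds and $\chi\in C_c(Z)$, then Theorem \ref{thm:kernel}(b) gives
\[
\iint\chi F_\eta\diff m\diff t=\int_Z\frac1\eta\int_0^\eta\langle p_\tau(y,\cdot),\chi(\sigma+\tau)\rangle\diff\tau\diff\mu(\sigma,y)\longrightarrow\int_Z\chi\diff\mu .
\]
So $w$ determines $\mu$. \qed

\section{Attainment of the boundary data}\label{sec:boundary}

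We now prove Theorem \ref{thm:boundary}. Put $b=2\gamma+1-2s$, so that $2s-N=1-n-b$.

\subsection{The admissible exponents and the function \texorpdfstring{$u^\star$}{u*}}

For $x\in A_\ee$ we have $k(x,y)\le|x-y|^{2s-n}(\ee+|x-y|)^{-2\gamma}$. Also $|A_\ee\cap B(y,r)|\le C\ee r^{n-1}$ for $r\ge\ee$. Summing over dyadic annuli, for small $\ee$,
\begin{equation}\label{eq:strip}
\sup_{y\in X}\frac1\ee\int_{A_\ee}k(x,y)\diff x\le C\int_\ee^{2R_0}r^{-b-1}\diff r .
\end{equation}

Assume \eqref{H3} for the moment. Then $W=1/\varphi_1\in L^1$ satisfies $P_tW\le W$. The functions $F_t=(W-P_tW)/t$ are non-negative, $\|F_t\|_1\le\lambda_1\|W\|_1$, and $KF_t=t^{-1}\int_0^tP_\tau W\diff\tau\to W$ in $L^1$. By \eqref{eq:strip},
\[
\ee^{-\gamma}\asymp\frac1\ee\int_{A_\ee}W\diff x\le C\int_\ee^{2R_0}r^{-b-1}\diff r .
\]
Letting $\ee\to0$ gives $b\ge\gamma$, that is, $\gamma\ge2s-1$.

From now on we assume only \eqref{H1}, \eqref{P} and $b>0$. By Theorem \ref{thm:kernel}(a) and dominated convergence, $(K\psi)^\sharp(\zeta)=\langle g(\zeta,\cdot),\psi\rangle$ for bounded $\psi$. Hence $u^\star$ is well defined and equals $\varphi_1U^\star$, where
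\[
U^\star(x)=\int_{\partial\Omega}g(x,\zeta)a(\zeta)\diff\zeta\asymp\int_{\partial\Omega}|x-\zeta|^{1-n-b}\diff\zeta\asymp\delta(x)^{-b}.
\]
Thus $u^\star\asymp\delta^{2s-\gamma-1}$ and $u/u^\star=w/U^\star$. Theorem \ref{thm:kernel}(c),(d) also give, for $\eta>0$,
\begin{equation}\label{eq:far}
\int_\eta^\infty p_\tau(x,y)\diff\tau\le C_\eta\quad\text{for all }x,y,\qquad g(x,y)\le C_\eta\quad\text{if }|x-y|\ge\eta .
\end{equation}

\subsection{Continuous data}

The measure $p_\tau(x,\zeta)a(\zeta)U^\star(x)^{-1}\diff\tau\diff\zeta$ on $(0,\infty)\times\partial\Omega$ has mass one. By \eqref{eq:far}, its mass outside $\{\tau<\eta,\ |x-\zeta|<\eta\}$ is at most $C_\eta\delta(x)^b$. The contribution of $h$ to $w/U^\star$ is the integral of $h(t-\tau,\zeta)\mathbf 1_{\tau<t}$ against this measure. So it is bounded by $\sup|h|$ and tends to $h(t_0,\zeta_0)$. The contributions of $u_0$ and $f$ to $w$ are bounded for $t\ge t_0/2$, while $U^\star\to\infty$. This proves (i).

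\subsection{Convergence in \texorpdfstring{$L^1$}{L1}}

For $z=(\sigma,y)\in Z$, consider the measure
\[
\rho_\ee^z=\frac{p_{t-\sigma}(x,y)}{\ee\,U^\star(x)}\diff t\diff x\qquad\text{on }(0,T)\times A_\ee .
\]
By \eqref{eq:strip}, $\|\rho^z_\ee\|\le C$. By \eqref{eq:far}, its mass outside any fixed neighbourhood of $z$ is $O(\ee^b)$. In particular $\|\rho^z_\ee\|\to0$ if $y\in\Omega$. If $y\in\partial\Omega$, then $\ee^{-1}\int_{A_\ee}k(x,y)\diff x\ge c\ee^{-b}$, and so $\liminf\|\rho^z_\ee\|\ge c$.

Let first $h=0$. Since $I_\ee\le\int\|\rho_\ee^z\|\diff|\mu|(z)$, we get $\limsup I_\ee\le C|\mu|(\Sigma)$. For the lower bound, let $\xi=\diff\mu/\diff|\mu|$ and take $\chi\in C([0,T]\times X)$ with $|\chi|\le1$. Then
\[
I_\ee\ge\int_Z\Big(\int\chi\diff\rho^z_\ee\Big)\diff\mu(z)=\int_Z\chi(z)\|\rho^z_\ee\|\diff\mu(z)+o(1)\ge\int_Z\|\rho_\ee^z\|\diff|\mu|(z)-C\int_Z|\chi-\xi|\diff|\mu|+o(1).
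\]
Using Fatou's lemma and then letting $\chi\to\xi$ in $L^1(|\mu|)$, we obtain $\liminf I_\ee\ge c|\mu|(\Sigma)$.

If $\mu=ah\diff t\diff\zeta$ with $h$ continuous, then $I_\ee\to0$ by (i) and the bound $|w/U^\star|\le\sup|h|$. This extends to all $h\in L^1(\Sigma)$ by density, using the upper bound just proved and $\ee^{-1}\int_{A_\ee}|h(t,\hat x)|\diff x\le C\int_{\partial\Omega}|h(t,\zeta)|\diff\zeta$. For general $\mu$ and $h$, we apply the first case to $\mu-ah\diff t\diff\zeta$. This proves (ii).

\subsection{Convergence almost everywhere}

Let $\omega=\diff t\diff\zeta$ on $\Sigma$. For $z_0=(t_0,\zeta_0)\in\Sigma$ and a finite measure $\nu$ on $Z$, let $\mathcal A_r\nu(z_0)$ be the average of $|\Heat[\nu]|/u^\star$ over $(t_0-r^{2s},t_0+r^{2s})\times B(\zeta_0,r)$ with respect to $\diff t\diff m$. Here $r\le R_0$, and \eqref{eq:formula} is used for all real $t$.

\step{Step 1. A kernel bound.}
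For $(\sigma,y)\in Z$ put $\rho=r+|t_0-\sigma|^{1/2s}$ and $R=\rho+|y-\zeta_0|$. We claim that
\begin{equation}\label{eq:fatoukernel}
\mathcal A_r\delta_{(\sigma,y)}(z_0)\le C(r/R)^{b/2}\rho^{-2s}R^{1-n}.
\end{equation}
Let $F(\tau)=\fint_{B(\zeta_0,r)}p_\tau(x,y)\diff m(x)$. By Theorem \ref{thm:kernel} and \eqref{eq:average},
\[
\int_0^\infty F\diff\tau\le C(r+|y-\zeta_0|)^{2s-N},\qquad|F^{(j)}(\tau)|\le C_j\tau^{-j-N/2s}\quad(\tau>0).
\]
We have $1/U^\star\le Cr^b$ in $B(\zeta_0,r)$, and $\rho\ge r$. So it suffices to bound the average of $F$ over $|\tau-(t_0-\sigma)|<r^{2s}$ by
\begin{equation}\label{eq:goal}
C(R/\rho)^{b/2}\rho^{-2s}R^{2s-N}.
\end{equation}
If $|t_0-\sigma|\le2r^{2s}$, then $\rho\asymp r$ and the integral bound gives \eqref{eq:goal}. Otherwise, the relevant $\tau$ are either negative, where $F=0$, or comparable to $\rho^{2s}$. If $|y-\zeta_0|\le\rho$, we use $F(\tau)\le C\rho^{-N}$. In the remaining case $\int F\le CR^{2s-N}$. Taylor's formula and the equivalence of norms on polynomials of degree less than $j$ give
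\[
F(\tau)\le C_j\Big(\frac1\ell\int_\tau^{\tau+\ell}F+\ell^j\sup_{[\tau,\tau+\ell]}|F^{(j)}|\Big).
\]
Take $\ell=\rho^{2s}(\rho/R)^{b/2}$ and $j\ge2N/b$. The first term is bounded by \eqref{eq:goal}. The second is at most $CR^{-N}$, which is smaller.

\step{Step 2. A maximal inequality.}
For integers $l\ge0$ define
\[
Q_l(z_0,R)=\{|\sigma-t_0|<(2^{-l}R)^{2s},\ |y-\zeta_0|<R\},\qquad M_l\nu(z_0)=\sup_{R>0}\frac{|\nu|(Q_l(z_0,R))}{(2^{-l}R)^{2s}R^{n-1}}.
\]
The Vitali covering argument gives $\omega(\{M_l\nu>\lambda\})\le C\|\nu\|/\lambda$ with $C$ independent of $l$. Let $M\nu=\sum_l2^{-lb/2}M_l\nu$. Since $\{M\nu>\lambda\}\subset\bigcup_l\{M_l\nu>c\lambda2^{lb/4}\}$, the same weak inequality holds for $M$.

The points with $2^{j-1}r\le R<2^jr$ and $2^{j-l-1}r\le\rho<2^{j-l}r$, where $0\le l<j$, lie in $Q_l(z_0,2^jr)$. Therefore \eqref{eq:fatoukernel} gives
\[
\mathcal A_r\nu(z_0)\le C\sum_{j\ge1}2^{-jb/2}\sum_{l<j}M_l\nu(z_0)\le CM\nu(z_0).
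\]
Only those $j$ for which $Q_0(z_0,2^jr)$ meets $\supp\nu$ are needed in this sum. Hence $\mathcal A_r\nu(z_0)\to0$ if $z_0\notin\supp\nu$ and $M\nu(z_0)<\infty$.

\step{Step 3. Conclusion.}
The measure $\mu-ah\omega$ is singular with respect to $\omega$. Given $\eta>0$, we can therefore write $\mu=ah_1\omega+\nu_1+\nu_2$, where $h_1$ is continuous, $\nu_1$ is supported on a compact $\omega$-null set, and $\|h-h_1\|_{L^1(\omega)}+\|\nu_2\|\le\eta$. By (i) and Step 2, the upper limit in (iii) is at most $CM\nu_2+|h-h_1|$ a.e. It thus exceeds $\lambda$ on a set of measure at most $C\eta/\lambda$. Letting $\eta\to0$ finishes the proof. \qed

\section{Examples of operators}\label{sec:examples}

We prove Theorem \ref{thm:examples} by perturbing the restricted fractional Laplacian $\Ls_0$, with Green operator $\Green_0$ and kernel $\G_0$. It satisfies \eqref{H1}--\eqref{H4} with $\gamma=s$ (see \cite[Section 11.1]{CGV}). Moreover, $\Green_0:L^\infty(\Omega)\to\delta^sC^\alpha(X)$ is bounded for some $\alpha>0$ \cite[Theorem 1.2]{RoS}. Its quadratic form is
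\[
\frac12\iint_{\Omega\times\Omega}J_0(x,y)(u(x)-u(y))^2\diff x\diff y+\int_\Omega q_0u^2\diff x,\qquad J_0=c_{n,s}|x-y|^{-n-2s},\quad q_0\asymp\delta^{-2s}.
\]

\subsection{Operators without boundary regularity}

In this subsection norms and scalar products refer to Lebesgue measure. For a ball $B=B(z,r)$ with $r\le\delta(z)/2$, put
\[
\alpha_B=\delta(z)^sr^{-2s}\mathbf 1_B,\qquad\psi_B=\delta^{-s}\Green_0[\alpha_B]\in C(X).
\]
By \eqref{eq:average}, $\psi_B\asymp\kappa(z,r+|\cdot-z|)/\kappa(z,r)$. Hence
\begin{equation}\label{eq:bump}
\psi_B\ge c\ \text{ in }B,\qquad\psi_B(x)\le C(1+|x-z|/r)^{2s-n}\ \text{ in }X.
\end{equation}

\step{Step 1. Construction.}
Fix a small $\ee>0$. Choose points $\zeta_j\in\partial\Omega$ and balls $B'_j=B(y_j,\rho_j)$, with $\rho_j\le\ee\delta(y_j)$ and $\rho_j\to0$, such that every $(\zeta,y)\in\partial\Omega\times\Omega$ admits a subsequence along which $\zeta_j\to\zeta$ and $y\in B_j'$. For instance, at stage $i$ list all pairs formed from a $1/i$-net of $\partial\Omega$ and a finite cover of $\{\delta\ge1/i\}$ by balls of radius $\ee/i$ centred in that set.

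Let $x_j$ lie on the inner normal at $\zeta_j$, with $\delta(x_j)=d_j$ and $d_{j+1}\le d_j/10$, and let $B_j=B(x_j,\ee2^{-j}d_j)$. Write $\alpha_j,\psi_j$ and $\alpha'_j,\psi'_j$ for the functions attached to $B_j$ and $B_j'$. The layers $\{|\delta-d_j|<d_j/2\}$ are disjoint, so \eqref{eq:bump} gives
\[
\sum_j\psi_j\le C\ \text{ in }X,\qquad\sum_j\psi_j\le C\ee^{n-2s}\ \text{ outside the layers}.
\]
For fixed $j$, the norms $\|\alpha_j\|_2$, $\|\alpha_j\|_1$ and $\|\delta^{2s}\alpha_j\|_\infty$ are of order $d_j^{n/2-s}$, $d_j^{n-s}$ and $d_j^s$. We may thus take $d_j$ so small that
\[
\|\alpha_j\|_2\|\alpha'_j\|_2+\|\alpha_j\|_1(1+\|\alpha'_j\|_\infty)+\|\delta^{2s}\alpha_j\|_\infty\|\alpha_j'\|_1\le2^{-j}.
\]
Let $W$ be the operator with kernel $\eta\sum_j(\alpha_j\otimes\alpha'_j+\alpha'_j\otimes\alpha_j)$, and set $\Ls=\Ls_0-W$. For small $\eta>0$, $\Ls$ is positive definite and $W1\le q_0$. Its quadratic form is obtained by replacing $J_0$ with $J_0+W$ and $q_0$ with $q_0-W1\ge0$. This is a Dirichlet form, so \eqref{H3} holds.

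The kernel of $\Green_0W\Green_0$ is
\[
Y(x,y)=\eta\,\delta(x)^s\delta(y)^s\sum_j\big(\psi_j(x)\psi'_j(y)+\psi'_j(x)\psi_j(y)\big).
\]
Since $k\ge c$, we have $Y\le\G_0/2$ for small $\eta$. The series $\Green=\sum_{i\ge0}\Green_0(W\Green_0)^i$ then gives
\begin{equation}\label{eq:neumann}
\G_0+Y\le\G\le\G_0+2Y\le2\G_0,
\end{equation}
and \eqref{H1} holds.

\step{Step 2. Hypothesis \eqref{H2} holds.}
For $f\in\delta^sL^\infty(\Omega)$, the function $\Green[f]$ is bounded and
\begin{equation}\label{eq:resolvent}
\frac{\Green[f]}{\delta^s}=\frac{\Green_0[f]}{\delta^s}+\eta\sum_j\langle\alpha'_j,\Green[f]\rangle\psi_j+\eta\sum_j\langle\alpha_j,\Green[f]\rangle\psi'_j .
\end{equation}
The first series converges uniformly because $\|\alpha_j'\|_1\le C\rho_j^{n-2s}\to0$ and $\sum\psi_j\le C$. The second does so because $\sum\|\alpha_j\|_1<\infty$. Hence $\Green[f]\in\delta^sC(X)$, and the norm bound follows from \eqref{H1}.

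\step{Step 3. Hypothesis \eqref{H4} fails.}
Fix $(\zeta,y)$. Along the corresponding subsequence, $Y(x,y)\ge c\eta\delta(x)^s\delta(y)^s$ for $x\in B_j$, and these balls converge to $\zeta$. On the other hand, $\psi'_j(\zeta)\le C\ee^{n-2s}$ for all $j$. So, as $x\to\zeta$ outside the layers, dominated convergence gives
\[
\limsup\frac{Y(x,y)}{\delta(x)^s\delta(y)^s}\le C\eta\,\ee^{n-2s}.
\]
The constants do not depend on $\ee$, and $\G_0(x,y)/\delta(x)^s$ has a limit. If $\ee$ is small, \eqref{eq:neumann} shows that $\G(x,y)/\delta(x)^s$ has none. Both sets of approach have positive measure near $\zeta$, so changing $\G$ on a null set does not help. This proves (i).

For (ii), repeat Step 1 with all the $B'_j$ equal to one ball $B'$. Step 3 still applies to $y\in B'$. For $f=\delta^s$, formula \eqref{eq:resolvent} shows that $\Green[f]/\delta^s$ is a continuous function plus a positive multiple of $\sum\psi_j$. This sum has no limit at the boundary, so \eqref{H2} fails as well. \qed

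\subsection{Failure of well-posedness without positivity}

Here norms and scalar products refer to $\delta^{2s}\diff x$. The operator $K_0w=\delta^{-s}\Green_0[\delta^sw]$ has kernel comparable to $k$ and is compact from $L^\infty$ to $C(X)$. Note that $N=n+2s>4s$.

\step{Step 1. Construction.}
Fix $\zeta\in\partial\Omega$. For small $r$, let $Q(r)$ be the ball of radius $r/2$ centred on the inner normal at distance $r$ from $\zeta$. Then
\begin{equation}\label{eq:whitney}
k\ge c\max(r,r')^{2s-N}\qquad\text{on }Q(r)\times Q(r').
\end{equation}
Let $\ee_j=\ee2^{-j}$ with $\ee$ small. For $j=1,2,\dots$ we choose successively radii $r_3,r_2,r_1$, which depend on $j$. Each is less than a quarter of all those chosen before. We take $r_2$ small, and then $r_1$ small, so that
\[
\ee_jr_3^{N/2}r_2^{2s-N/2}\ge j,\qquad\beta_j:=\ee_jr_1^{N/2}r_2^{2s-N/2}\le\ee_jr_2^{N/2}r_3^{2s-N/2}.
\]
Since $N>4s$, we also have $\beta_j\le\ee_jr_1^{2s}$.

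For $i=1,2,3$, let $e_{j,i}\in C_c^\infty(Q(r_i))$ be a rescaled bump function multiplied by a rapidly oscillating cosine, normalised so that
\[
\|e_{j,i}\|_2=1,\qquad\|e_{j,i}\|_\infty\le Cr_i^{-N/2},\qquad\|e_{j,i}\|_1\le Cr_i^{N/2}.
\]
The supports are disjoint, so this is an orthonormal family. We also list it as $(e_l)$. As its frequency increases, $e_l$ tends weakly-$*$ to zero, and $\tau_l=\|K_0e_l\|_\infty\to0$ by compactness. We choose the frequencies so that $\tau_l\le1$ and $\sum_l\|e_l\|_\infty\sqrt{\tau_l}\le\ee$.

Let $\Pi$ be the orthogonal projection onto the closed span of the $e_l$, and define
\[
K=(I-\Pi)K_0(I-\Pi)+\sum_j\beta_j\sum_{i,i'=1}^3\mathsf B_{ii'}\,e_{j,i}\otimes e_{j,i'},\qquad\mathsf B=\begin{pmatrix}2&1&0\\1&2&1\\0&1&2\end{pmatrix}.
\]
Then $\Green[f]=\delta^sK[\delta^{-s}f]$ is symmetric and positive definite on $L^2(\Omega)$.

\step{Step 2. The hypotheses.}
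The kernel of $K-K_0$ is a series of continuous functions on $X\times X$. Its terms are the blocks above and
\[
-e_l\otimes K_0e_l,\qquad-K_0e_l\otimes e_l,\qquad\langle K_0e_l,e_{l'}\rangle\,e_l\otimes e_{l'} .
\]
Since $|\langle K_0e_l,e_{l'}\rangle|\le C\min(\tau_l,\tau_{l'})\le C\sqrt{\tau_l\tau_{l'}}$, the sup norms of the displayed terms add up to at most $C\ee$. By \eqref{eq:whitney} and the three relations for $\beta_j$, the $j$-th block is bounded by $C\ee_jk$. Thus the series converges absolutely in the norm $\sup|\cdot|/k$, and its sum has norm at most $C\ee$.

For small $\ee$ this gives \eqref{H1}. The series converges uniformly away from the diagonal, which gives \eqref{H4}. By \eqref{eq:Lp} it converges as a series of operators from $L^\infty$ to $C(X)$, which gives \eqref{H2}.

\step{Step 3. Blow-up.}
Let $T_t=e^{-tK^{-1}}=\delta^{-s}\Semi(t)\delta^s$. The span of $e_{j,1},e_{j,2},e_{j,3}$ is invariant under $K$, which acts there as $\beta_j\mathsf B$. Hence
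\[
\langle T_te_{j,1},e_{j,3}\rangle=\big(e^{-(t/\beta_j)\mathsf B^{-1}}\big)_{31}.
\]
This does not vanish identically, because $(\mathsf B^{-1})_{31}=1/4$. So the integral of its absolute value over $(0,\beta_j)$ is $c\beta_j$, with $c>0$ independent of $j$. For large $j$ we have $\beta_j\le T$, and
\[
\frac1{\|e_{j,1}\|_1}\int_0^T\|T_te_{j,1}\|_1\diff t\ge\frac{c\beta_j}{\|e_{j,1}\|_1\|e_{j,3}\|_\infty}\ge c\beta_j\Big(\frac{r_3}{r_1}\Big)^{N/2}\ge cj .
\]
By \eqref{eq:Lp}, some power $K^i$ maps $L^1$ to $L^2$. Thus $T_t=(K^{-i}T_t)K^i$ is bounded on $L^1$, uniformly for $t\ge\tau>0$. The uniform boundedness principle, applied to the seminorms $\int_\tau^T\|T_tw\|_1\diff t$, gives $w\in L^1$ with $\int_0^T\|T_tw\|_1\diff t=\infty$. We take $u_0=\delta^sw$. \qed

\section{Comments and open problems}

\begin{itemize}
\item For a submarkovian operator, Theorems \ref{thm:main} and \ref{thm:boundary} require nothing beyond the Green function estimate. This covers the restricted, spectral and censored fractional Laplacians. See \cite{KW} for such estimates for nonlocal operators with variable coefficients.
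\item The limit in Theorem \ref{thm:boundary}(iii) is an averaged one. We do not prove pointwise non-tangential convergence for rough data.
\item Theorem \ref{thm:kernel} gives the order of the eigenvalues, but not an asymptotic constant. It also does not give sharp off-diagonal bounds for small times.
\item It would be natural to apply the kernel $p_t$ to the time-fractional problems of \cite{CGV2}.
\end{itemize}

\end{document}
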